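\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}

\newtheorem{pro}{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Painlev\'e II asymptotics for the Toeplitz
determinant of modified Bessel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Toeplitz determinant $\det(I_{i-j-\nu}(t))$, $\nu\in\mathbb C$, is the
partition function of the Gross-Witten-Wadia model with a logarithmic term. Chen,
Xu and Zhao proved by Riemann-Hilbert analysis that its double scaling limit, and
that of two coefficients of the associated orthogonal polynomials, is governed by
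the Hastings-McLeod solution of the Painlev\'e II equation with parameter
$\nu+\frac12$. We give an elementary proof for every complex $\nu$. It rests on
the observation that the logarithm of a ratio of four such determinants, as a
function of $-\nu-\frac12$, maps the right half-plane into itself. The Schwarz
lemma and the maximum principle then give the limit for $\nu$ in a sector, and a
B\"acklund transformation carries it to all $\nu$. The proof constructs the
Painlev\'e II solution together with its asymptotics at $\pm\infty$, and it
improves two of the three error terms from $O(n^{-2/3})$ to $O(n^{-1})$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $t>0$, $\nu\in\mathbb C$ and $w(s)=s^{\nu}e^{\frac t2(s+1/s)}$, where
$|\arg s|<\pi$. Adding a logarithm to the potential of the Gross-Witten-Wadia
model \cite{GW,W} leads to the partition function
\[
Z_{n,\nu}(t)=\frac1{n!}\int_{\Gamma^n}\prod_{j<k}(s_j-s_k)(s_j^{-1}-s_k^{-1})
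\prod_{k=1}^n w(s_k)\frac{ds_k}{2\pi i s_k},
\]
in which $\Gamma$ is the Hankel loop around the negative real axis. The moments of
$w$ are modified Bessel functions, so $Z_{n,\nu}(t)$ equals the Toeplitz
determinant
\begin{equation}\label{eq:D}
D_{n,\nu}(t)=\det\big(I_{i-j-\nu}(t)\big)_{i,j=0}^{n-1},\qquad D_{0,\nu}(t)=1.
\end{equation}
Attached to $w$ are the monic polynomials $\pi_n$, $\tilde\pi_n$ with
$\int_\Gamma\pi_n(s)\tilde\pi_m(s^{-1})w(s)\frac{ds}{2\pi is}=h_n\delta_{n,m}$.
The leading coefficient of the orthonormal polynomial is $\gamma_n=h_n^{-1/2}$,
and $\pi_n(0)$ is the coefficient in the Szeg\H{o} recurrence. All that we need
about these polynomials is the following consequence of Cramer's rule:
\begin{equation}\label{eq:hpi}
h_n=\frac{D_{n+1,\nu}}{D_{n,\nu}},\qquad
\pi_n(0)=(-1)^n\frac{D_{n,\nu+1}}{D_{n,\nu}}.
\end{equation}

For fixed $n$, the determinant \eqref{eq:D} is a Painlev\'e III $\tau$-function
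\cite{OK,FW}; its behavior for small and large argument is studied in \cite{PP}.
Our subject is the limit $n\to\infty$ with $t-n=O(n^{1/3})$. For $\nu=0$ this is
the limit in which Baik, Deift and Johansson \cite{BDJ} found the Tracy-Widom law
for longest increasing subsequences. For integer $\nu$, Itoyama, Oota and Yano
\cite{IOY} arrived formally at the inhomogeneous Painlev\'e II equation.

The rigorous result for all $\nu\in\mathbb C$ is due to Chen, Xu and Zhao
\cite{CXZ}. They apply the Deift-Zhou method to the orthogonal polynomials, with a
local parametrix built from the Jimbo-Miwa Lax pair. To identify the Painlev\'e II
solution they carry out three more steepest descent analyses, which involve Airy
and parabolic cylinder parametrices. The absence of real poles is taken from
\cite{CKV}.

We prove their theorem without Riemann-Hilbert problems or Lax pairs, and without
assuming anything about the Hastings-McLeod solution. Put $\alpha=-\nu-\frac12$
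and $\phi=\log(-\pi_{n+1}(0)/\pi_n(0))$. A first order differential equation
shows, by induction on $n$, that
\[
\Re\alpha>0\quad\Longrightarrow\quad\Re\phi>0 .
\]
By the Schwarz lemma, $|\arg\phi|\le|\arg\alpha|$. When $\alpha$ lies in a narrow
sector, this is enough for the maximum principle to apply to the Painlev\'e III
equation for $\phi$ and to compare it with Painlev\'e II. Every other $\alpha$ is
reached from the sector by finitely many steps $\alpha\to\alpha-1$.

\subsection{Statement of results}

We write the Painlev\'e II equation and its Hamiltonian as
\begin{equation}\label{eq:PII}
u''=2u^3+xu+\nu+\tfrac12,\qquad
H=\tfrac12(u')^2-\tfrac12\big(u^2+\tfrac x2\big)^2-\nu u .
\end{equation}
With $z=u'-u^2-\frac x2$ one has $H=\frac12z(z+x)+zu^2-\nu u$, the form used in
\cite{CXZ}. Set
\begin{equation}\label{eq:sign}
\sigma=-1\quad\text{if }\nu\in\mathbb N=\{0,1,2,\dots\},\qquad
\sigma=1\quad\text{otherwise}.
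\end{equation}
The first theorem describes the solution that appears in the limit.

\begin{thm}\label{thm:PII}
For every $\nu\in\mathbb C$, equation \eqref{eq:PII} has a solution $u(x;\nu)$
such that
\begin{align}
u&=-\frac{\nu+\frac12}{x}+O(x^{-4}),&
H&=-\frac{x^2}8+\frac{\nu^2-\frac14}{2x}+O(x^{-4}),&&x\to+\infty,\label{eq:plus}\\
u&=\sigma\sqrt{-\frac x2}+\frac{\nu+\frac12}{2x}+O(|x|^{-\frac52}),&
H&=-\sigma\nu\sqrt{-\frac x2}+O(|x|^{-1}),&&x\to-\infty.\label{eq:minus}
\end{align}
If $\nu<0$, or $\nu\in\mathbb N$, or $\Re\nu<-\frac12$, then $u$ and $H$ have no
real poles.
\end{thm}

The main theorem concerns the same solution.

\begin{thm}\label{thm:main}
Fix $\nu\in\mathbb C$, and put $\tau=t/n$ and $\xi=2^{2/3}n^{2/3}(\tau-1)$. As
$n\to\infty$,
\begin{align}
\frac d{dt}\log D_{n,\nu}(t)&=\frac t2+2^{\frac23}n^{-\frac13}H(\xi;\nu)
+O(n^{-1}),\label{eq:Dasy}\\
\gamma_n&=1+2^{-\frac13}n^{-\frac13}H(\xi;\nu)+O(n^{-\frac23}),\label{eq:gasy}\\
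\frac d{dt}\log\pi_n(0)&=-2^{\frac23}n^{-\frac13}u(\xi;\nu)+O(n^{-1}),
\label{eq:piasy}
\end{align}
uniformly for $\xi$ in any compact subset of $\mathbb R$ that contains no pole of
$u(\,\cdot\,;\nu)$.
\end{thm}

\begin{rem}
These statements contain Theorems 1.3 and 1.5 of \cite{CXZ}, where the errors in
\eqref{eq:Dasy} and \eqref{eq:piasy} are $O(n^{-2/3})$. The solution with the
behavior \eqref{eq:plus}, \eqref{eq:minus} is called the Hastings-McLeod solution;
see \cite{HM}, \cite{CKV} and \cite[Chapter 11]{FIKN}. Since \eqref{eq:piasy}
determines $u$, our function is the one in \cite{CXZ}.
\end{rem}

\begin{rem}
Several ingredients are known. The identities of Section \ref{sec:id} are forms of
the Painlev\'e III recurrences of \cite{OK,FW}, and we derive them for
completeness. They contain the alternate discrete Painlev\'e II equation, and their
limit \eqref{eq:dPI} is the alternate discrete Painlev\'e I equation
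\cite{FGR,NSKGR}. Barrier arguments for the Riccati equation of a real ratio of
Bessel functions, which is our case $n=0$, appear in \cite{S}. The inequality for
the argument of a positive real function goes back to Brune \cite{B}. Positivity
is used in \cite{CLV,VA} to single out solutions of discrete Painlev\'e equations.
Real Hastings-McLeod solutions are treated by comparison and variational methods in
\cite{KS,CDKSV}. Their B\"acklund transforms are studied in \cite{DH}, where one
also finds the sign argument of Section \ref{sec:proof}. What appears to be new is
Proposition \ref{pro:pos} for complex order, and its use in the double scaling
limit.
\end{rem}

Section \ref{sec:id} collects the exact identities, and Section \ref{sec:pos}
proves positivity and deduces bounds that are uniform in $n$. Section
\ref{sec:inf} contains the maximum principle and its consequences for
\eqref{eq:PII}. The limit $n\to\infty$ is taken in Section \ref{sec:lim}, and both
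theorems follow in Section \ref{sec:proof}. The formulas for $I_\mu$ that we use
are in \cite[\S\S10.25, 10.27, 10.29, 10.40]{DLMF}.

\section{Differential identities and the Painlev\'e III equation}\label{sec:id}

From now on
\[
\mu=-\nu,\qquad \alpha=\mu-\tfrac12,\qquad N=n+\tfrac12,\qquad D_n=D_{n,\nu}(t).
\]
A superscript $\pm$ means that $\mu$ is replaced by $\mu\pm1$. We set
\begin{gather*}
r_n=\frac{D_n^-}{D_n}=(-1)^n\pi_n(0),\qquad
a_n=\frac{r_{n+1}}{r_n}=\frac{h_n^-}{h_n},\qquad
g_n=\frac{h_n'}{h_n},\qquad v_n=\frac{h_n}{h_{n-1}},\\
\phi=\log a_n,\qquad K=\cosh\phi-\frac Nt,\qquad
T_n=\frac{a_na_{n-1}-1}{a_na_{n-1}+1}.
\end{gather*}
Terms with a factor $v_0$ or $T_0$ are read as zero. The branch of $\phi$ plays no
role in this section.

\begin{pro}\label{pro:id}
For all $\mu\in\mathbb C$ and $n\ge0$ we have $D_n\not\equiv0$, and the following
identities hold between meromorphic functions in $\Re t>0$:
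\begin{gather}
g_n=K-\tfrac12\phi'=K^++\tfrac12(\phi^+)',\qquad
e^{\phi+\phi^+}=\frac{tg_n+\mu}{tg_n-\mu},\label{eq:B}\\
t\sinh\phi+\tfrac t2\phi'=\alpha+nT_n,\qquad
t\sinh\phi-\tfrac t2\phi'=\alpha+(n+1)T_{n+1},\label{eq:Ric}\\
(t\phi')'=4tK\sinh\phi-4\alpha\cosh\phi,\label{eq:PIII}\\
\frac{r_n'}{r_n}=-\sinh\phi-\frac{\phi'}2+\frac\alpha t,\label{eq:dr}\\
\frac{D_n'}{D_n}=\frac t2+\frac t2\Big(\frac{(\phi')^2}4-K^2\Big)
+\mu\sinh\phi-\frac{g_n}2-\frac{\mu^2}{2t}.\label{eq:dD}
\end{gather}
\end{pro}

Equation \eqref{eq:PIII} is the Painlev\'e III equation for $a_n=e^\phi$.

\begin{proof}
Let $W$ denote the Wronskian with respect to $\partial=t^{-1}d/dt$. The functions
$f_k=t^{\mu+k}I_{\mu+k}$ satisfy $\partial f_k=f_{k-1}$, so that
\begin{equation}\label{eq:W}
W(f_0,\dots,f_{n-1})=t^{n\mu}D_n .
\end{equation}
They are linearly independent because
$f_k\sim t^{\mu+k}e^t/\sqrt{2\pi t}$ as $t\to+\infty$. Hence $D_n\not\equiv0$.
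Apply Jacobi's identity $W\big(W(p,F),W(q,F)\big)=W(F)\,W(p,q,F)$ with $p=1$,
$q=f_0$ and $F=(f_1,\dots,f_n)$. Then do the same with
$f_k=t^{k-\mu}I_{\mu-k}$, which also satisfy $\partial f_k=f_{k-1}$. The results
are
\begin{equation}\label{eq:Jac}
g_n\pm\frac\mu t=\frac{D_{n+1}^\mp D_n^\pm}{D_{n+1}D_n}.
\end{equation}
The Desnanot-Jacobi identity reads $1-v_n=D_n^+D_n^-/D_n^2$. It turns
\eqref{eq:Jac} into
\begin{equation}\label{eq:g}
g_n+\frac\mu t=(1-v_n)a_n=(1-v_{n+1})a_n^+,\qquad
g_n-\frac\mu t=\frac{1-v_{n+1}}{a_n}=\frac{1-v_n}{a_n^+}.
\end{equation}
The quotient of these two equations is the last identity in \eqref{eq:B}.

By definition $\phi'=g_n^--g_n$ and $v_n^-=v_na_n/a_{n-1}$. Using \eqref{eq:g} at
$\mu$ and at $\mu-1$, we get
\[
\phi'=\frac1t+v_na_n-v_{n+1}a_{n+1}
=-\frac1t+\frac{v_{n+1}}{a_n}-\frac{v_n}{a_{n-1}} .
\]
Both expressions telescope when summed over the index, and so
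\begin{equation}\label{eq:r}
\frac{r_n'}{r_n}=\frac nt-v_na_n=\frac{v_n}{a_{n-1}}-\frac nt,
\qquad\text{whence}\qquad v_n\Big(a_n+\frac1{a_{n-1}}\Big)=\frac{2n}t .
\end{equation}
In particular $\phi'=r_{n+1}'/r_{n+1}-r_n'/r_n=v_na_n+v_{n+1}/a_n-2N/t$. The sum of
the two equations \eqref{eq:g} now gives $g_n=K-\frac12\phi'$. Together with
$g_n=g_n^++(\phi^+)'$ this completes \eqref{eq:B}. Inserting this value of $g_n$
in \eqref{eq:g}, we find
\begin{equation}\label{eq:va}
v_na_n=\frac{\phi'}2+\frac Nt+\Big(\sinh\phi-\frac\mu t\Big),\qquad
\frac{v_{n+1}}{a_n}=\frac{\phi'}2+\frac Nt-\Big(\sinh\phi-\frac\mu t\Big).
\end{equation}
By \eqref{eq:r}, the left sides equal $n(1+T_n)/t$ and $(n+1)(1-T_{n+1})/t$. This
proves \eqref{eq:Ric}. Formula \eqref{eq:dr} also follows from \eqref{eq:r} and
\eqref{eq:va}.

Next, $tg_n+\mu=tr_{n+1}/r_n^+$ by \eqref{eq:Jac}. By the second expression in
\eqref{eq:r} and by \eqref{eq:g}, its logarithmic derivative is
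\[
\frac{v_{n+1}}{a_n}-\frac{v_n^+}{a_{n-1}^+}
=\frac{v_{n+1}}{a_n}-\frac{v_n}{a_n^+}=\frac1{a_n}-\frac1{a_n^+}.
\]
With \eqref{eq:B} this says $(tg_n)'=(tg_n+\mu)e^{-\phi}-(tg_n-\mu)e^{\phi}$.
Substituting $tg_n=t\cosh\phi-N-\frac t2\phi'$ gives \eqref{eq:PIII}.

Finally, for $n\ge1$, use \eqref{eq:g} to express $g_n$, $g_{n-1}$ and $v_{n\pm1}$
through $v_n$, $a_n$ and $a_{n-1}$. This gives
$v_{n-1}-v_{n+1}=(a_n+1/a_{n-1})(g_n-g_{n-1})$, so
$\frac t2v_n(v_{n-1}-v_{n+1})=n(g_n-g_{n-1})$ by \eqref{eq:r}. By induction on $n$,
\[
\frac{D_n'}{D_n}=\sum_{k<n}g_k=\frac t2v_nv_{n+1}+ng_n .
\]
The product of the two formulas \eqref{eq:va}, together with
$ng_n=N(K-\frac12\phi')-\frac12g_n$, yields \eqref{eq:dD}.
\end{proof}

\section{Positivity and uniform bounds}\label{sec:pos}

\subsection{Positivity}

\begin{pro}\label{pro:pos}
If $\Re\alpha>0$, then $D_nD_n^-\ne0$ and $|a_n|>1$ for all $n\ge0$ and $t>0$.
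\end{pro}

\begin{proof}
For $\Re\mu>-1$, the functions in \eqref{eq:W} start at $t=0$ with nonzero
multiples of the distinct powers $t^{2(\mu+k)}$. By Vandermonde's determinant,
$D_n\sim c_nt^{n\mu}$ as $t\to0$, where $c_n\neq0$, and $c_n>0$ for real $\mu$.
This applies to both $\mu$ and $\mu-1$. Hence $a_n\sim c/t$ with $c\ne0$, and
$c>0$ for real $\alpha$.

Assume inductively that $1<|a_{n-1}|\le\infty$ on $(0,\infty)$; nothing is assumed
when $n=0$. Suppose that $|a_n|$ takes the value $1$, and consider the first point
where it does. There $\Re\phi'\le0$, $\Re\sinh\phi=0$ and $\Re T_n\ge0$. The real
part of the first equation \eqref{eq:Ric} gives $\Re\alpha\le0$, a contradiction.

Thus $1<|a_n|\le\infty$ for all $n$, and every $T_n$ is finite. The sum of the
equations \eqref{eq:Ric} shows that $a_n$ is finite too. By \eqref{eq:B}, $g_n$ has
no pole on $(0,\infty)$. So $h_n$ and $h_n^-=a_nh_n$ have neither zeros nor poles
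there, and the same holds for $D_n=h_0\cdots h_{n-1}$ and $D_n^-$.
\end{proof}

For $\alpha>0$ the proof gives $a_n>1$. On $\{\Re\alpha>0,\ t>0\}$ we take the
continuous branch of $\phi$ that is positive for real $\alpha$. For fixed $n$ and
$t$, the map $\alpha\mapsto\phi$ sends the right half-plane holomorphically into
itself and preserves the positive axis. By the Schwarz-Pick lemma it does not
increase hyperbolic distances. The distance from a point to the positive axis is
an increasing function of the absolute value of its argument, and dilations are
isometries. Therefore
\begin{equation}\label{eq:SP}
|\arg\phi|\le|\arg\alpha|,\qquad
c\,\phi\big|_{\alpha=2}\le|\phi|\le C\,\phi\big|_{\alpha=2}.
\end{equation}
Here and below, $c$ and $C$ are positive constants that depend only on $\alpha$.

\subsection{Rescaling: \texorpdfstring{$\phi\to U$}{phi to U}}

We introduce
\[
\eps=\Big(\frac4N\Big)^{1/3}\le2,\qquad x=\eps(t-N),\qquad \phi(t)=\eps U(x),
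\qquad \rho=\frac tN=1+\frac{\eps^2x}4,
\]
and write $\jx=1+|x|$. Primes on functions of $x$ mean $d/dx$. Equation
\eqref{eq:PIII} becomes
\begin{equation}\label{eq:U}
(\rho U')'=\Big(x\cosh\eps U+4\,\frac{\cosh\eps U-1}{\eps^2}\Big)
\frac{\sinh\eps U}\eps-\alpha\cosh\eps U .
\end{equation}
The right side is entire in $(x,U,\eps^2)$. As long as $\eps U$ is bounded, it
equals
\begin{equation}\label{eq:rem}
2U^3+xU-\alpha+O\big(\eps^2(|x||U|^3+|U|^5+|U|^2)\big).
\end{equation}
So \eqref{eq:U} reduces to \eqref{eq:PII} at $\eps=0$. For bounded $x$ and $U$ we
also have
\begin{equation}\label{eq:scale}
t=4\eps^{-3}\big(1+O(\eps^2)\big),\qquad \phi'=\eps^2U',\qquad
K=\tfrac12\eps^2\big(U^2+\tfrac x2\big)+O(\eps^4).
\end{equation}

\begin{pro}\label{pro:bd}
If $\Re\alpha>0$, then for all $n\ge0$
\begin{equation}\label{eq:bd}
|U|\le C\jx^{-1}\quad(x\ge0),\qquad
c|x|^{1/2}\le|U|\le C\jx^{1/2}\quad(-1/\eps\le x\le0).
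\end{equation}
In particular $|\eps U|\le C$ for $x\ge-1/\eps$.
\end{pro}

\begin{proof}
By \eqref{eq:SP} we may take $\alpha=2$, so that $\phi,\phi^\pm>0$. The relations
\eqref{eq:B} at $\mu$ and $\mu-1$ give
\[
2tK=tg_n+tg_n^-=\tfrac52\coth\frac{\phi+\phi^+}2+\tfrac32\coth\frac{\phi+\phi^-}2 .
\]
Hence $0<tK\le2\coth(\phi/2)\le2+4/\phi$. For $x\ge-1/\eps$ we have
$\rho\ge\frac12$, and $\cosh\phi\ge1+\phi^2/2$ gives
\[
x+U^2\le x+2\rho U^2\le\eps tK\le4+4/U .
\]
Thus $U^2\le\max(1,8-x)$, and $U\le4/(x-4)$ for $x>4$. These are the upper bounds,
and they show that $\eps U$ is bounded. For $x\le0$, the inequality $K>0$ then
gives $1+C\eps^2U^2\ge\cosh\eps U>1/\rho\ge1+\eps^2|x|/4$.
\end{proof}

\section{Asymptotics for \texorpdfstring{$u$ and $H$ as $x\to\pm\infty$}{u and H
at infinity}}\label{sec:inf}

We use the maximum principle in the following form.

\begin{lem}\label{lem:mp}
Let $d$ be a complex solution of $(pd')'=Vd+E$ on $[x_0,\infty)$ that tends to $0$
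at infinity, where $p>0$ and $\Re V>0$. If a smooth function $B>0$ satisfies
$(pB')'+|E|\le B\Re V$ and $|d(x_0)|\le B(x_0)$, then $|d|\le B$ on $[x_0,\infty)$.
\end{lem}

\begin{proof}
Otherwise $|d|-B$ has a positive maximum at some $x_1>x_0$. Multiplying $d$ and $E$
by a constant of modulus one, we may assume $d(x_1)>0$. Then $\Re d-B$ also has a
maximum at $x_1$. But at this point
$\big(p(\Re d-B)'\big)'\ge(d-B)\Re V>0$.
\end{proof}

The expansions in Theorem \ref{thm:PII} follow from their leading terms. Put
$y=\sqrt{-x/2}$.

\begin{pro}\label{pro:inf}
Let $\sigma$ be either sign, and let $u$ be a solution of \eqref{eq:PII} with
\begin{equation}\label{eq:bc}
u\to0\quad(x\to+\infty),\qquad u-\sigma y\to0\quad(x\to-\infty).
\end{equation}
Then \eqref{eq:plus} and \eqref{eq:minus} hold. Moreover $u'=O(x^{-2})$ at
$+\infty$, $u'=-\sigma/(4y)+O(x^{-2})$ at $-\infty$, and $u''\to0$ at both ends.
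\end{pro}

\begin{proof}
Near $+\infty$ put $u_0=\alpha/x$ and $k=3$. Near $-\infty$ put
$u_0=\sigma y-\alpha/(2x)$ and $k=\frac32$. Then $d=u-u_0$ tends to $0$ and
satisfies $d''=Vd+E$, where
\[
V=x+2(u^2+uu_0+u_0^2),\qquad E=2u_0^3+xu_0-\alpha-u_0''=O(|x|^{-k}).
\]
We have $V\sim x$ at $+\infty$ and $V\sim2|x|$ at $-\infty$. Apply Lemma
\ref{lem:mp} in the variable $|x|$, with $p=1$ and $B=M|x|^{-k-1}$, choosing first
$x_0$ and then $M$ large. It gives $d=O(|x|^{-k-1})$, hence $d''=O(|x|^{-k})$.
Taylor's formula with step $|x|^{-1/2}$ gives $d'=O(|x|^{-k-1/2})$. The expansions
of $H$ follow by substitution in \eqref{eq:PII}.
\end{proof}

\section{Asymptotics of the Painlev\'e III solution as
\texorpdfstring{$n\to\infty$}{n tends to infinity}}\label{sec:lim}

\begin{pro}\label{pro:lim}
For every $\mu\in\mathbb C$ there is a solution $u$ of \eqref{eq:PII} that
satisfies \eqref{eq:bc} with the sign \eqref{eq:sign} and has the following
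property. On every compact real interval $J$ without poles of $u$, uniformly as
$n\to\infty$ and with principal logarithms,
\begin{gather}
U=u+O(\eps^2),\qquad U'=u'+O(\eps^2),\label{eq:conv}\\
\log h_n=-\eps H+O(\eps^2).\label{eq:hconv}
\end{gather}
\end{pro}

The proof occupies this section. Differentiating the Hamiltonian gives
$H'=\frac12(u'-u^2-\frac x2)$. By \eqref{eq:B} and \eqref{eq:scale}, the estimates
\eqref{eq:conv} therefore imply
\begin{equation}\label{eq:gconv}
\eps\frac d{dx}\log h_n=g_n=-\eps^2H'+O(\eps^4).
\end{equation}
So once \eqref{eq:conv} is known on $J$, it suffices to check \eqref{eq:hconv} at
one point of $J$.

\subsection{The sector \texorpdfstring{$|\arg(\alpha-1)|<\pi/6$}{of parameters}}

\paragraph{Construction of $u$.}
For these $\alpha$, the numbers $\alpha$, $\alpha\pm1$, $\mu$ and $\mu-1$ lie in
the closed sector $S=\{|\arg\zeta|\le\pi/6\}\cup\{0\}$. By \eqref{eq:SP}, so do the
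values of $U$ and $U^\pm$. By \eqref{eq:bd} and \eqref{eq:U}, these functions and
their first two derivatives are locally bounded as $n\to\infty$. Along a
subsequence they converge in $C^1_{\rm loc}(\mathbb R)$ to solutions $u$, $u^\pm$
of the corresponding Painlev\'e II equations. The limits take values in $S$ and
obey \eqref{eq:bd} on the whole line.

Write the last relation in \eqref{eq:B} as $tg_n\tanh\frac12(\phi+\phi^+)=\mu$, and
pass to the limit at $\mu$ and at $\mu-1$ using \eqref{eq:scale}. We obtain
\[
\big(u^2+\tfrac x2-u'\big)(u+u^+)=\mu,\qquad
\big(u^2+\tfrac x2+u'\big)(u+u^-)=\mu-1,
\]
and hence
\begin{equation}\label{eq:dPI}
x+2u^2=\frac\mu{u+u^+}+\frac{\mu-1}{u+u^-}.
\end{equation}
For $x<0$ we have $|u+u^\pm|\ge|u|\ge c|x|^{1/2}$. So $u^2-y^2\to0$ as
$x\to-\infty$, and $u-y\to0$ because $\Re u\ge0$. In view of \eqref{eq:bd},
condition \eqref{eq:bc} holds with $\sigma=1$, and Proposition \ref{pro:inf}
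applies to $u$.

\paragraph{Error estimate.}
Now let $n$ be arbitrary. On $[-1/\eps,\infty)$, the difference $d=U-u$ satisfies
\[
(\rho d')'=Vd+E,\qquad V=(x+2u^2)+2U(U+u),
\]
where $E$ is the remainder in \eqref{eq:rem} minus $\frac14\eps^2(xu')'$. The two
fractions in \eqref{eq:dPI} and the product $U(U+u)$ have arguments in
$[-\frac\pi3,\frac\pi3]$. Therefore, by \eqref{eq:bd},
\[
\Re V\ge\frac{|\mu|}{2|u+u^+|}+|U|^2\ge2\kappa^2\jx
\]
for some $\kappa>0$ independent of $n$. Since $u'$ and $u''$ are bounded on
$\mathbb R$, \eqref{eq:bd} also gives $|E|\le C\eps^2\jx$ for $x\ge0$ and
$|E|\le C\eps^2\jx^{5/2}$ for $x\le0$.

Take $B=M\eps^2(1+e^{-\kappa x})$. Since $\rho'B'<0$ and $\rho\le\jx$, we have
$(\rho B')'\le\kappa^2\jx B$. If $M$ is large, independently of $n$, then
$|E|\le\kappa^2\jx B$, and at the left endpoint
$|d|\le C\eps^{-1/2}\le M\eps^2e^{\kappa/\eps}\le B$. As $d\to0$ at $+\infty$, Lemma
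\ref{lem:mp} yields
\begin{equation}\label{eq:rate}
|U-u|\le M\eps^2(1+e^{-\kappa x}),\qquad x\ge-1/\eps .
\end{equation}
On compact intervals both $d$ and $(\rho d')'$ are now $O(\eps^2)$, and hence so is
$d'$. This proves \eqref{eq:conv}.

\paragraph{The constant $h_n$.}
Fix $n$ and let $t\to+\infty$. By \eqref{eq:bd}, $a_k=1+O(1/t)$ for each $k$, so
$v_k\sim k/t$ by \eqref{eq:r}. Thus
$h_n=I_\mu(t)\,v_1\cdots v_n\sim n!\,e^tt^{-N}/\sqrt{2\pi}$. Integrating
$g_n=K-\frac12\phi'$ from infinity, we get the exact formula
\[
h_n(t)=\frac{n!\,e^t}{\sqrt{2\pi}\,t^N}
\exp\Big(-\frac{\phi(t)}2-\int_t^\infty\big(\cosh\phi(s)-1\big)\,ds\Big).
\]
Put $t=N$, that is, $x=0$. The prefactor is $1+O(1/N)$ by Stirling's formula. For
$x\ge0$, \eqref{eq:bd} and \eqref{eq:rate} give
$|U^2-u^2|\le C\jx^{-1}\min(\eps^2,\jx^{-1})\le C\eps\jx^{-3/2}$. Hence
\[
\log h_n(N)=-\frac\eps2\Big(u(0)+\int_0^\infty u^2\,dx\Big)+O(\eps^2).
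\]
The function $H+\frac18x^2-\frac12u$ has derivative $-\frac12u^2$, and it tends to
$0$ at $+\infty$ by \eqref{eq:plus}. So the expression in parentheses is $2H(0)$.
This proves \eqref{eq:hconv} at $x=0$, and hence on every compact interval.

\subsection{B\"acklund transformation: \texorpdfstring{$\mu+1\to\mu$}{mu+1 to mu}}

For every $\alpha\in\mathbb C$, the number $\alpha+k$ lies in the above sector when
the integer $k$ is large. It therefore remains to deduce Proposition \ref{pro:lim}
for $\mu$ from the same statement for $\mu+1$. Let $u^+$, $H^+$ and $\sigma^+$
belong to $\mu+1$, and put $G=(u^+)'+(u^+)^2+\frac x2$. Proposition \ref{pro:inf}
gives
\[
G\sim\frac x2\quad(x\to+\infty),\qquad
G=\frac{\sigma^+\mu}{2y}+O(y^{-4})\quad(x\to-\infty).
\]
In particular $G\not\equiv0$, and we define
\begin{equation}\label{eq:BT}
u=-u^++\frac\mu G .
\end{equation}
The equation for $u^+$ implies
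\begin{equation}\label{eq:G}
G'=2u^+G-\mu=\mu-2uG,\qquad u'=u^2+\frac x2-G .
\end{equation}
It follows that $u$ solves \eqref{eq:PII}, and that
$H-H^++u^+=(u-u^+)\big(\mu-G(u+u^+)\big)=0$.

Clearly $u\to0$ at $+\infty$. If $\mu\ne0$, then $u=\sigma^+y+O(y^{-2})$ at
$-\infty$. If $\mu=0$, then $u=-u^+$. So \eqref{eq:bc} holds, and the sign changes
only at the step from $\mu=1$ to $\mu=0$, in agreement with \eqref{eq:sign}.

Let $J$ be a compact interval of positive length without poles of $u$. Choose
$x_0\in J$ that is neither a pole of $u^+$ nor a zero of $G$. At $x_0$, the
hypothesis for $\mu+1$, together with \eqref{eq:B} and \eqref{eq:scale}, gives in
turn
\begin{gather*}
g_n=K^++\tfrac12(\phi^+)'=\tfrac12\eps^2G+O(\eps^4),\qquad
\phi=-\phi^++\log\frac{tg_n+\mu}{tg_n-\mu}=\eps u+O(\eps^3),\\
\phi'=2(K-g_n)=\eps^2u'+O(\eps^4),\qquad
\log h_n=\phi^++\log h_n^+=-\eps H+O(\eps^2).
\end{gather*}
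Thus \eqref{eq:conv} and \eqref{eq:hconv} hold at $x_0$.

Equation \eqref{eq:U} depends analytically on $\eps^2$, and for $\eps=0$ its
solution $u$ exists on all of $J$. By smooth dependence on initial data and
parameters, $U$ extends to $J$ for large $n$ and satisfies \eqref{eq:conv} there.
The relation $a_n=e^{\eps U}$ persists by analytic continuation. Finally,
\eqref{eq:gconv} extends \eqref{eq:hconv} to $J$. This completes the proof of
Proposition \ref{pro:lim}. \qed

\section{Proof of Theorems \ref{thm:PII} and \ref{thm:main}}\label{sec:proof}

Let $u(x;\nu)$ be the solution in Proposition \ref{pro:lim}. It is determined by
\eqref{eq:conv}, so \eqref{eq:BT} holds for every $\mu$.

\begin{proof}[Proof of Theorem \ref{thm:PII}]
The expansions follow from Proposition \ref{pro:inf}, and it remains to exclude
real poles of $u$. If $\Re\nu<-\frac12$, then $\Re\alpha>0$, and \eqref{eq:bd} and
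\eqref{eq:conv} show that $u$ is locally bounded on $\mathbb R$.

If $\nu<0$, then $u^+$ is real and has no real poles, by the case just treated. The
function $G$ is positive near $+\infty$, while $G'=-\mu<0$ at each of its real
zeros by \eqref{eq:G}. It can have no largest zero, and so it has no real zero at
all. By \eqref{eq:BT}, $u$ has no real poles.

If $\nu\in\mathbb N$, we use $D_{n,k}=D_{n,-k}$ for integer $k$, which follows from
$I_{-k}=I_k$. It shows that replacing $\nu$ by $-\nu-1$ inverts $a_n$. Hence
$u(x;\nu)=-u(x;-\nu-1)$, which has no real poles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For bounded $\xi$ we have
\[
2^{\frac23}n^{-\frac13}=\eps+O(\eps^4),\qquad \xi=x+\tfrac12\eps+O(\eps^3).
\]
For large $n$, the point $x$ therefore stays in a fixed finite union of compact
intervals without poles of $u$. Insert \eqref{eq:scale}, \eqref{eq:conv} and
\eqref{eq:gconv} into \eqref{eq:dD} and \eqref{eq:dr}:
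\begin{align*}
\frac{D_n'}{D_n}-\frac t2&=\eps H(x)+\tfrac12\eps^2H'(x)+O(\eps^3)
=\eps H(\xi)+O(\eps^3),\\
\frac{r_n'}{r_n}&=-\eps u(x)-\tfrac12\eps^2u'(x)+O(\eps^3)
=-\eps u(\xi)+O(\eps^3).
\end{align*}
These logarithmic derivatives are finite, so $D_n$ and $\pi_n(0)=(-1)^nr_n$ do not
vanish, and we obtain \eqref{eq:Dasy} and \eqref{eq:piasy}. Finally,
\eqref{eq:hconv} gives
$\gamma_n=\exp(-\frac12\log h_n)=1+\frac12\eps H(\xi)+O(\eps^2)$, which is
\eqref{eq:gasy}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDJ} J. Baik, P. Deift and K. Johansson, On the distribution of the length
of the longest increasing subsequence of random permutations, \emph{J. Amer. Math.
Soc.} \textbf{12} (1999), 1119--1178.

\bibitem{B} O. Brune, Synthesis of a finite two-terminal network whose
driving-point impedance is a prescribed function of frequency, \emph{J. Math. and
Phys.} \textbf{10} (1931), 191--236.

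\bibitem{CXZ} Y. Chen, S.-X. Xu and Y.-Q. Zhao, Asymptotics of the determinant of
the modified Bessel functions and the second Painlev\'e equation, arXiv:2402.11233.

\bibitem{CKV} T. Claeys, A. B. J. Kuijlaars and M. Vanlessen, Multi-critical
unitary random matrix ensembles and the general Painlev\'e II equation, \emph{Ann.
of Math.} \textbf{168} (2008), 601--641.

\bibitem{CLV} P. A. Clarkson, A. F. Loureiro and W. Van Assche, Unique positive
solution for an alternative discrete Painlev\'e I equation, arXiv:1508.04916.

\bibitem{CDKSV} M. G. Clerc, J. D. D\'avila, M. Kowalczyk, P. Smyrnelis and
E. Vidal-Henriquez, Theory of light-matter interaction in nematic liquid crystals
and the second Painlev\'e equation, \emph{Calc. Var. Partial Differential
Equations} \textbf{56} (2017); arXiv:1610.03044.

\bibitem{DH} D. Dai and W. Hu, On the quasi-Ablowitz-Segur and
quasi-Hastings-McLeod solutions of the inhomogeneous Painlev\'e II equation,
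arXiv:1708.09357.

\bibitem{FGR} A. S. Fokas, B. Grammaticos and A. Ramani, From continuous to
discrete Painlev\'e equations, \emph{J. Math. Anal. Appl.} \textbf{180} (1993),
342--360.

\bibitem{FIKN} A. S. Fokas, A. R. Its, A. A. Kapaev and V. Yu. Novokshenov,
\emph{Painlev\'e Transcendents: The Riemann-Hilbert Approach}, Amer. Math. Soc.,
Providence, RI, 2006.

\bibitem{FW} P. J. Forrester and N. S. Witte, Discrete Painlev\'e equations,
orthogonal polynomials on the unit circle and $N$-recurrences for averages over
$U(N)$: $\mathrm{P_{III'}}$ and $\mathrm{P_V}$ $\tau$-functions,
arXiv:math-ph/0305029.

\bibitem{GW} D. J. Gross and E. Witten, Possible third-order phase transition in
the large-$N$ lattice gauge theory, \emph{Phys. Rev. D} \textbf{21} (1980),
446--453.

\bibitem{HM} S. P. Hastings and J. B. McLeod, A boundary value problem associated
with the second Painlev\'e transcendent and the Korteweg-de Vries equation,
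\emph{Arch. Rational Mech. Anal.} \textbf{73} (1980), 31--51.

\bibitem{IOY} H. Itoyama, T. Oota and K. Yano, Discrete Painlev\'e system and the
double scaling limit of the matrix model for irregular conformal block and gauge
theory, \emph{Phys. Lett. B} \textbf{789} (2019), 605--609.

\bibitem{KS} G. D. Karali and C. Sourdis, The ground state of a Gross-Pitaevskii
energy with general potential in the Thomas-Fermi limit, arXiv:1205.5997,
Appendix B.

\bibitem{NSKGR} F. Nijhoff, J. Satsuma, K. Kajiwara, B. Grammaticos and A. Ramani,
A study of the alternate discrete Painlev\'e II equation, \emph{Inverse Problems}
\textbf{12} (1996), 697--716.

\bibitem{OK} K. Okamoto, Studies on the Painlev\'e equations IV. Third Painlev\'e
equation $\mathrm{P_{III}}$, \emph{Funkcial. Ekvac.} \textbf{30} (1987), 305--332.

\bibitem{DLMF} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.),
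\emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{PP} H. Pan and A. Prokhorov, Asymptotic properties of special function
solutions of the Painlev\'e III equation for fixed parameters, arXiv:2407.04852.

\bibitem{S} J. Segura, Bounds for ratios of modified Bessel functions and
associated Tur\'an-type inequalities, \emph{J. Math. Anal. Appl.} \textbf{374}
(2011), 516--528.

\bibitem{VA} W. Van Assche, Unique special solution for discrete Painlev\'e II,
arXiv:2308.07011.

\bibitem{W} S. R. Wadia, $N=\infty$ phase transition in a class of exactly soluble
model lattice gauge theories, \emph{Phys. Lett. B} \textbf{93} (1980), 403--410.

\end{thebibliography}

\end{document}
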